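\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\kl}{k_{\lambda}}
\newcommand{\ut}{\widehat{u}}
\newcommand{\ft}{\widehat{f}}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{A short proof of the smoothing and non-resonance theorems for
linear hyperbolic equations with a strong dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $u''+2\delta A^{\sigma}u'+Au=f$ in a Hilbert
space, for all $\sigma\geq 0$. Its regularity and boundedness
properties were determined by Ghisi, Gobbino and Haraux, who treated
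subcritical, critical and supercritical dissipation separately.

We derive all their positive results, homogeneous and forced, from one
scalar estimate whose proof does not distinguish these regimes.

Their counterexamples follow from one test function and Baire's
theorem. This argument needs no eigenvalues, and it shows that the
loss of regularity is generic.

\bigskip
\noindent\textbf{Mathematics Subject Classification 2020 (MSC2020):}
35L90, 35B65, 35B15.
\end{abstract}

\section{Introduction}

Throughout this paper $H$ is a real separable Hilbert space with norm
$|\cdot|$, and $A$ is a nonnegative self-adjoint operator on $H$. The
domains $D(A^{\alpha})$ carry their graph norms, and $A^{0}=I$. Given
$\delta>0$ and $\sigma\geq 0$, our subject is the equation
\begin{equation}\label{eqn}
  u''(t)+2\delta A^{\sigma}u'(t)+Au(t)=f(t),
\end{equation}
together with the initial conditions
\begin{equation}\label{data}
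  u(0)=u_{0},\qquad u'(0)=u_{1}.
\end{equation}
With $A=-\Delta$ one obtains the damped wave equation for $\sigma=0$
and the visco-elastic one for $\sigma=1$. With $A=\Delta^{2}$ and
$\sigma=1/2$ one obtains a structurally damped plate.

These models go back to Chen and Russell~\cite{CR}. For analyticity
and Gevrey regularity of the semigroup in the energy space when
$\sigma\leq 1$, see~\cite{CT1,CT3,HO}. The whole range $\sigma\geq 0$
was settled by Ghisi, Gobbino and Haraux~\cite{GGH}. They found the
admissible phase spaces and the smoothing effects, proved that a
bounded force never produces resonance, and showed by examples that
their exponents are sharp. Their proofs use explicit solutions, with
different formulae for complex, double and real characteristic roots,
and estimate each term of each formula.

Parts of this picture were later reached by other routes. Ghisi and
Gobbino~\cite{GG} obtained well-posedness and smoothing for the
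homogeneous equation, even with a time-dependent propagation speed,
from two different energies, one for $\sigma\leq 1/2$ and one for
$\sigma\geq 1/2$. Pointwise estimates in Fourier space, with the same
slow decay rate that appears below, are in~\cite{II,CI}. Stability
under a general damping $\phi(A)u'$ is characterized in~\cite{DP}.
In~\cite{GGGH} the best velocity bound for the scalar equation is
identified with the $L^{1}$ norm of a kernel, which is then computed
in the three regimes. We know of no second proof of the full set of
results of~\cite{GGH}.

Here we give a short and self-contained proof of all six theorems
of~\cite{GGH}. The statements are due to those authors, and so is the
plan of estimating spectral components. The simplification comes from
three points.
\begin{itemize}
  \item \emph{One upper bound.} We factor the scalar equation into two
  first order equations, and we never divide by the difference of the
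  roots. This gives one estimate for derivatives of all orders, valid
  in all regimes (Lemma~\ref{lem:basic}). The homogeneous theorem is
  read off from its two exponents.

  \item \emph{One convolution.} The results on a bounded interval, on
  the half-line and on the line concern the same integral, whose
  kernel has an integrable majorant (Lemma~\ref{lem:conv}). The limit
  cases reduce to Young's inequality.

  \item \emph{One lower bound.} Inserting $t^{2}e^{i\omega t}$ in
  Duhamel's formula bounds the kernel from below
  (Lemma~\ref{lem:lower}). This replaces all the asymptotic
  computations in the counterexamples, and Baire's theorem replaces
  the gluing constructions.
\end{itemize}

Factorization and approximate eigenfunctions are of course classical
tools. The device of forcing different modes during disjoint time
intervals is taken from~\cite{GGH}, and it also underlies Baillon's
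theorem on maximal regularity~\cite{Ba,EG}. Baire category was used to
produce derivative loss for wave equations in~\cite{GGres}.

Section~\ref{sec:results} contains the statements. The homogeneous
equation is treated in Section~\ref{sec:hom}, the forced equation in
Section~\ref{sec:forced}, and optimality in Section~\ref{sec:counter}.

\section{The results}\label{sec:results}

Let $P_{R}$ be the spectral projection of $A$ on $[0,R]$. We call
\emph{solution} a continuous $H$-valued function $u$ such that, for
every $R$, the function $P_{R}u$ solves the problem with force
$P_{R}f$ and data $P_{R}u_{0}$, $P_{R}u_{1}$. Since $A$ is bounded on
$P_{R}H$, this is an ordinary differential equation, and solutions of
(\ref{eqn})--(\ref{data}) are unique. This is the componentwise notion
used in~\cite{GGH}. Existence is part of what we prove.

Three exponents occur throughout:
\[
  \gamma:=\max\{1/2,\sigma\},\qquad
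  \rho:=\min\{\sigma,1-\sigma\},\qquad
  \kappa:=\min\{\sigma+1/2,1\}.
\]
They satisfy
\begin{equation}\label{exponents}
  \rho=1+\sigma-2\gamma,\qquad \kappa=\gamma+\rho.
\end{equation}

\begin{thm}[The homogeneous equation]\label{thm:hom}
Let $\alpha_{0},\alpha_{1}\geq 0$ satisfy
\begin{equation}\label{gap}
  1-\gamma\leq\alpha_{0}-\alpha_{1}\leq\gamma.
\end{equation}
Let $u$ be the solution with $f=0$ and
$(u_{0},u_{1})\in D(A^{\alpha_{0}})\times D(A^{\alpha_{1}})$.
\begin{enumerate}
  \item \emph{(Phase space)} We have
  $(u,u')\in C^{0}([0,+\infty),D(A^{\alpha_{0}})\times
  D(A^{\alpha_{1}}))$.

  \item \emph{(Higher derivatives)} If $m\geq 1$ and
  $\alpha_{1}\geq(m-1)\gamma$, then
  \[
    u^{(m)}\in C^{0}\big([0,+\infty),D(A^{\alpha_{1}-(m-1)\gamma})\big).
  \]

  \item \emph{(Positive times, $0<\sigma<1$)} We have
  $u\in C^{\infty}((0,+\infty),D(A^{\alpha}))$ for all $\alpha\geq 0$.

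  \item \emph{(Positive times, $\sigma\geq 1$)} For all $m\in\n$ we have
  \[
    u^{(m)}\in C^{0}\big((0,+\infty),D(A^{\alpha_{0}+m(\sigma-1)})\big).
  \]
\end{enumerate}
\end{thm}

For the forced equation, the exponents available for $u$ and for $u'$
form two sets $I_{0}$ and $I_{1}$, defined by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c|}
  \hline
   & \sigma=0 & 0<\sigma<1 & \sigma=1 & \sigma>1\\
  \hline\hline
  I_{0} & [0,1/2] & [0,\kappa) & [0,1] & [0,1)\\
  \hline
  I_{1} & \{0\} & [0,\sigma) & [0,1) & [0,\sigma)\\
  \hline
\end{array}
\]
Thus $I_{0}$ is $[0,\kappa)$, with the endpoint added when $\rho=0$.
In every case $1/2\in I_{0}$ and $0\in I_{1}$.

\begin{thm}[Non-homogeneous equation -- Regularity]\label{thm:local}
If $f\in L^{\infty}((0,T),H)$, the solution with null data satisfies
\[
  u\in C^{0}([0,T],D(A^{\alpha}))\cap C^{1}([0,T],D(A^{\beta}))
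  \qquad\forall\alpha\in I_{0},\ \forall\beta\in I_{1}.
\]
For $\sigma\geq 1$ it also belongs to $C^{0}([0,T],D(A^{\sigma}))$.
\end{thm}

\begin{thm}[Non-homogeneous equation -- Limit cases]\label{thm:limit}
If $f\in L^{2}((0,T),H)$, the solution with null data satisfies
\[
  u\in L^{2}((0,T),D(A^{\kappa})),\qquad
  u'\in L^{2}((0,T),D(A^{\sigma})).
\]
\end{thm}

We call $A$ \emph{coercive} if $A\geq\nu I$ for some $\nu>0$.

\begin{thm}[Non-homogeneous equation -- Global boundedness]\label{thm:half}
Let $A$ be coercive, let $f\in L^{\infty}((0,+\infty),H)$, and let $u$
be the solution with null data. Then $(u,u')$ is bounded in
$D(A^{\alpha})\times D(A^{\beta})$ for all $\alpha\in I_{0}$ and
$\beta\in I_{1}$.
\end{thm}

We write $C^{0}_{b}$ for bounded continuous functions with the uniform
norm. A function $f\in C^{0}_{b}(\re,H)$ is \emph{almost periodic} if
its translates form a precompact set. In that case the mean values
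\[
  \lim_{T\to+\infty}\frac{1}{T}\int_{0}^{T}e^{-i\omega t}f(t)\,dt
  \qquad(\omega\in\re)
\]
exist in the complexification of $H$ (see~\cite{LZ}), and $\exp(f)$
denotes the set of those $\omega$ for which the mean value is not zero.

\begin{thm}[The bounded solution on the line]\label{thm:line}
Let $A$ be coercive, and let $f\in L^{\infty}(\re,H)$. Then
(\ref{eqn}) has exactly one solution with
$(u,u')\in C^{0}_{b}(\re,D(A^{1/2})\times H)$. Its distance in
$D(A^{1/2})\times H$ from any solution with data in that space tends
to $0$ as $t\to+\infty$. Moreover, the following hold for all
$\alpha\in I_{0}$ and $\beta\in I_{1}$.
\begin{enumerate}
  \item \emph{(Regularity)} We have
  $(u,u')\in C^{0}_{b}(\re,D(A^{\alpha})\times D(A^{\beta}))$.

  \item \emph{(Almost periodic forces)} If $f$ is almost periodic in
  $H$, then $(u,u')$ is almost periodic in
  $D(A^{\alpha})\times D(A^{\beta})$, and $\exp(u)\subseteq\exp(f)$.

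  \item \emph{(Periodic forces)} If $f$ is periodic, then $u$ has
  exactly the same periods as $f$. If in addition $\sigma>1$, then
  $u\in C^{0}_{b}(\re,D(A))$.
\end{enumerate}
\end{thm}

The last theorem shows that the exponents cannot be improved. Recall
that a subset of a Banach space is \emph{residual} if it contains a
countable intersection of dense open sets. By Baire's theorem such a
set is not empty.

\begin{thm}[Counterexamples]\label{thm:counter}
Let $A$ be unbounded, and let $\{t_{n}\}\subseteq(0,+\infty)$ be any
sequence. For all $f$ in a residual subset of
$C^{0}_{b}([0,+\infty),H)$, the solution with null data has the
following properties, for all $n\in\n$ and all $\ep>0$.
\begin{enumerate}
  \item \emph{(Case $\sigma=0$)} $u(t_{n})\notin D(A^{1/2+\ep})$ and
  $u'(t_{n})\notin D(A^{\ep})$.

  \item \emph{(Case $0<\sigma<1$)} $u(t_{n})\notin D(A^{\kappa})$ and
  $u'(t_{n})\notin D(A^{\sigma})$.

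  \item \emph{(Case $\sigma\geq 1$)} $u(t)\notin D(A^{\sigma+\ep})$
  for every $t>0$, and $u'(t_{n})\notin D(A^{\sigma})$.

  \item \emph{(Case $\sigma>1$ -- Unboundedness)} $|Au(t)|\to+\infty$
  along some sequence of times that tends to $+\infty$.
\end{enumerate}
\end{thm}

\begin{rmk}
These are Theorems 2.1, 2.4, 2.6, 2.7, 2.11 and 2.12 of the arXiv
version of~\cite{GGH}, in this order. The last one is stated there for
operators with an unbounded sequence of positive eigenvalues, and it
asserts the existence of one force. That statement follows from
Theorem~\ref{thm:counter} by restricting $A$, as in~\cite{GGH}, to the
closed span of a corresponding orthonormal sequence of eigenvectors.
\end{rmk}

\section{Proofs in the homogeneous case}\label{sec:hom}

\subsection{Notation}

By the spectral theorem \cite[Theorem~VIII.4]{RS} we may identify $H$
with a space $L^{2}(M,\mu)$, in such a way that $A$ is the
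multiplication by a function $\lambda(\xi)\geq 0$. We write $\ut(\xi)$
for the function that corresponds to $u\in H$.

\emph{In all proofs we assume that $A\geq\nu I$ with $\nu>0$}, and we
use $|A^{\alpha}u|$ as the norm of $D(A^{\alpha})$. In
Theorems~\ref{thm:half} and~\ref{thm:line} this is a hypothesis. In
the other theorems it suffices to work in $(I-P_{1})H$. Indeed, $A$ is
bounded on $P_{1}H$, where Theorems~\ref{thm:hom}--\ref{thm:limit} are
elementary. As for Theorem~\ref{thm:counter}, its conclusions pass
from $(I-P_{1})u$ to $u$, and residual sets have residual preimages
under the continuous open map $f\mapsto(I-P_{1})f$.

The letters $c$ and $C$ denote positive constants that may depend on
$\delta$, $\sigma$, $\nu$, on the exponents and on the order of
differentiation, but never on $\lambda\geq\nu$ or on $t$.

\subsection{Roots of the characteristic polynomial}

Fix $\lambda\geq\nu$. Set $a:=\delta\lambda^{\sigma}$, and let $d$ be
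a complex square root of $a^{2}-\lambda$ with $\Real d\geq 0$. Then
\[
  x^{2}+2ax+\lambda=(x+x_{1})(x+x_{2}),\qquad
  x_{1}:=a+d,\quad x_{2}:=a-d.
\]
Let $r:=\Real x_{2}$. From $\Real d\geq 0$ we get
\[
  |x_{2}|\leq|x_{1}|,\qquad r\leq a\leq\Real x_{1}.
\]
Since $x_{1}x_{2}=\lambda$ and $|d|\leq\max\{a,\lambda^{1/2}\}$, it
follows that
\[
  \max\{a,\lambda^{1/2}\}\leq|x_{1}|\leq 2\max\{a,\lambda^{1/2}\},
  \qquad
  r=\frac{\lambda\Real x_{1}}{|x_{1}|^{2}}
  \geq\frac{a\lambda}{|x_{1}|^{2}}.
\]
In view of (\ref{exponents}), this means that
\begin{equation}\label{roots}
  c\lambda^{\gamma}\leq|x_{1}|\leq C\lambda^{\gamma},\qquad
  |x_{2}|\leq C\lambda^{1-\gamma},\qquad
  r\geq c\lambda^{\rho}.
\end{equation}

\subsection{A basic lemma}

\begin{lemma}\label{lem:basic}
Let $\lambda\geq\nu$, and let $y$ solve
$y''+2\delta\lambda^{\sigma}y'+\lambda y=0$ with $y(0)=y_{0}$ and
$y'(0)=y_{1}$. Set
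\[
  Y_{0}:=|y_{0}|+\lambda^{-\gamma}|y_{1}|,\qquad
  Y_{1}:=|y_{1}|+\lambda^{1-\gamma}|y_{0}|.
\]
Then for all $m\geq 0$ and $t\geq 0$ we have
\begin{equation}\label{basic}
  |y^{(m)}(t)|\leq C\left[
  m\,Y_{1}\,\lambda^{(m-1)\gamma}e^{-c\lambda^{\sigma}t}
  +Y_{0}\,\lambda^{m(1-\gamma)}e^{-c\lambda^{\rho}t}\right].
\end{equation}
\end{lemma}

\begin{proof}
The function $y'+x_{2}y$ is annihilated by $d/dt+x_{1}$. Setting
$w:=y_{1}+x_{2}y_{0}$, we therefore have
\begin{equation}\label{factor}
  y'(t)=we^{-x_{1}t}-x_{2}y(t).
\end{equation}
Hence $y(t)=y_{0}e^{-x_{2}t}+w\kl(t)$, where
\begin{equation}\label{kernel}
  \kl(t):=\int_{0}^{t}e^{-x_{2}(t-s)}e^{-x_{1}s}\,ds.
\end{equation}
Two bounds are immediate from this formula:
\[
  |\kl(t)|\leq te^{-rt},\qquad
  |2d\,\kl(t)|=|e^{-x_{2}t}-e^{-x_{1}t}|\leq 2e^{-rt}.
\]
We use both at once. Since $x_{1}=r+\Real d+d$, we have
$|x_{1}|\leq r+2|d|$, and so
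\[
  |x_{1}|\,|\kl(t)|\leq(rt+2)e^{-rt}\leq 2e^{-rt/2}.
\]
As $|x_{2}|\leq|x_{1}|$, this gives
\[
  |y(t)|\leq\left(3|y_{0}|+2|y_{1}|/|x_{1}|\right)e^{-rt/2}.
\]
Differentiating (\ref{factor}) we find
$y^{(m)}=(-x_{1})^{m-1}we^{-x_{1}t}-x_{2}y^{(m-1)}$. By induction,
using $|x_{2}|\leq|x_{1}|$ once more,
\[
  |y^{(m)}(t)|\leq m|x_{1}|^{m-1}|w|e^{-at}+|x_{2}|^{m}|y(t)|.
\]
The last two inequalities and (\ref{roots}) yield (\ref{basic}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hom}}

Let $\ut(t,\xi)$ solve the scalar equation with $\lambda=\lambda(\xi)$
and data $\ut_{0}(\xi)$, $\ut_{1}(\xi)$. By assumption, the function
$U:=\lambda^{\alpha_{0}}|\ut_{0}|+\lambda^{\alpha_{1}}|\ut_{1}|$
belongs to $L^{2}(M,\mu)$. The two inequalities in (\ref{gap}) give
$Y_{0}\leq C\lambda^{-\alpha_{0}}U$ and
$Y_{1}\leq C\lambda^{-\alpha_{1}}U$. Therefore
\begin{equation}\label{master}
  |\partial_{t}^{m}\ut|\leq CU\left[
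  m\,\lambda^{(m-1)\gamma-\alpha_{1}}e^{-c\lambda^{\sigma}t}
  +\lambda^{m(1-\gamma)-\alpha_{0}}e^{-c\lambda^{\rho}t}\right].
\end{equation}

Suppose that the bracket is $O(\lambda^{-\alpha})$, uniformly for $t$
in an interval $J$. By dominated convergence, $\partial_{t}^{m}\ut$
then defines an element of $C^{0}(J,D(A^{\alpha}))$. If the same is
true for $m+1$, the mean value theorem and dominated convergence show
that the second function is the derivative of the first in
$D(A^{\alpha})$. So it only remains to inspect the bracket.

\medskip\noindent\emph{Statements (1) and (2).}
For $m=0$ the bracket is at most $\lambda^{-\alpha_{0}}$. For
$m\geq 1$ it is $O(\lambda^{(m-1)\gamma-\alpha_{1}})$, because
$1-\gamma-\alpha_{0}\leq-\alpha_{1}$ and $1-\gamma\leq\gamma$.

\medskip\noindent\emph{Statement (3).}
Here $\sigma>0$ and $\rho>0$. For $t\geq t_{0}>0$, both terms decay
faster than any power of $\lambda$.

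\medskip\noindent\emph{Statement (4).}
For $t\geq t_{0}>0$, the first term decays faster than any power of
$\lambda$. Since $\gamma=\sigma$, the second is at most
$\lambda^{-\alpha_{0}-m(\sigma-1)}$.\qed

\begin{rmk}\label{rmk:decay}
For fixed $\lambda$, the bracket in (\ref{master}) tends to $0$ as
$t\to+\infty$. Hence, when $A$ is coercive, dominated convergence also
gives $(u(t),u'(t))\to 0$ in
$D(A^{\alpha_{0}})\times D(A^{\alpha_{1}})$.
\end{rmk}

\section{Proofs in the non-homogeneous case}\label{sec:forced}

\subsection{A lemma on convolutions}

The function $\kl$ in (\ref{kernel}) is the solution of the scalar
equation with data $(0,1)$. In particular it is real, and $\kl(t)$ and
$\kl'(t)$ are continuous in $(t,\lambda)$. For $\theta\in\re$ we set
\[
  E_{\theta}(t,\lambda):=\lambda^{\theta}e^{-c\lambda^{\theta}t},
  \qquad\mbox{so that}\qquad
  \int_{0}^{+\infty}E_{\theta}(t,\lambda)\,dt=\frac{1}{c}.
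\]
By (\ref{exponents}), the cases $m=0$ and $m=1$ of
Lemma~\ref{lem:basic} read
\begin{equation}\label{kest}
  \lambda^{\kappa}|\kl|\leq CE_{\rho},\qquad
  \lambda^{\sigma}|\kl'|\leq C(E_{\sigma}+E_{\rho}).
\end{equation}
In particular,
\begin{equation}\label{ksup}
  \lambda^{\gamma}|\kl(t)|\leq C,\qquad |\kl'(t)|\leq C.
\end{equation}
For $j\in\{0,1\}$, let $K_{j}(t)$ be the bounded operator of
multiplication by $k^{(j)}_{\lambda(\xi)}(t)$.

\begin{lemma}\label{lem:conv}
For $f\in L^{\infty}(\re,H)$ and $j\in\{0,1\}$, set
\[
  z_{j}(t):=\int_{0}^{+\infty}K_{j}(s)f(t-s)\,ds.
\]
\begin{enumerate}
  \item For every $\alpha\in I_{j}$, the map $f\mapsto z_{j}$ is
  bounded from $L^{\infty}(\re,H)$ to $C^{0}_{b}(\re,D(A^{\alpha}))$.

  \item The function $z_{0}$ solves (\ref{eqn}) on $\re$, and
  $z_{0}'=z_{1}$.

  \item If $f(t)=0$ for $t<0$, then $z_{0}$ has null initial data,
  belongs to $C^{0}([0,+\infty),D(A^{\gamma}))$, and satisfies
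  \begin{equation}\label{gamma-est}
    |A^{\gamma}z_{0}(t)|\leq C\int_{0}^{t}|f(s)|\,ds
    \qquad\forall t\geq 0.
  \end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Statement (1).} We first check that, for all $\ep>0$ and
$\theta\in\re$,
\begin{equation}\label{majorant}
  \int_{0}^{+\infty}\sup_{\lambda\geq\nu}\,
  \lambda^{-\ep}E_{\theta}(s,\lambda)\,ds<+\infty.
\end{equation}
Let $\lambda_{n}:=2^{n}\nu$. For $\lambda\in[\lambda_{n},2\lambda_{n}]$
we have
\[
  \lambda^{-\ep}E_{\theta}(s,\lambda)\leq
  2^{|\theta|}\lambda_{n}^{\theta-\ep}
  \exp\big(-c\,2^{-|\theta|}\lambda_{n}^{\theta}s\big).
\]
The integral of the right-hand side is $C\lambda_{n}^{-\ep}$, and
summing over $n\geq 0$ proves (\ref{majorant}). Trivially,
(\ref{majorant}) also holds when $\ep=\theta=0$.

By (\ref{kest}) and the definition of $I_{j}$, it follows that
\[
  G(s):=\sup_{\lambda\geq\nu}\lambda^{\alpha}|\kl^{(j)}(s)|
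  \quad\mbox{belongs to }L^{1}((0,+\infty)).
\]
Since $\|A^{\alpha}K_{j}(s)\|\leq G(s)$, the integral that defines
$z_{j}$ converges absolutely in $D(A^{\alpha})$, and
$|A^{\alpha}z_{j}(t)|\leq\|G\|_{1}\|f\|_{\infty}$.

For continuity, let $G_{n}$ equal $\min\{G,n\}$ in $(0,n)$ and $0$
elsewhere. Then
\[
  |A^{\alpha}(z_{j}(t+h)-z_{j}(t))|\leq
  2\|f\|_{\infty}\|G-G_{n}\|_{1}
  +n\int_{0}^{n}|f(t+h-s)-f(t-s)|\,ds.
\]
The last integral tends to $0$ with $h$, because translations are
continuous in $L^{1}_{\rm loc}$. We conclude by letting $n\to+\infty$.

\medskip\noindent\emph{Statement (2).} By Lemma~\ref{lem:basic}, $\kl$
and its derivatives decay exponentially, uniformly for
$\nu\leq\lambda\leq R$. We can thus differentiate twice the identity
\[
  P_{R}z_{0}(t)=\int_{-\infty}^{t}K_{0}(t-s)P_{R}f(s)\,ds.
\]
Since $\kl(0)=0$ and $\kl'(0)=1$, we find that $P_{R}z_{0}$ solves the
projected equation and has derivative $P_{R}z_{1}$. Letting
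$R\to+\infty$ in the integrated form of the latter fact, we obtain
$z_{0}(t)-z_{0}(0)=\int_{0}^{t}z_{1}(s)\,ds$.

\medskip\noindent\emph{Statement (3).} Now only $s\leq t$ contributes
to $z_{j}(t)$. Hence $z_{j}(0)=0$, and (\ref{ksup}) gives
(\ref{gamma-est}). Continuity in $[0,T]$ follows as in statement~(1),
with $G:=C$ in $(0,T)$ and $G:=0$ elsewhere.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:local} and~\ref{thm:half}}

Extend $f$ by zero to the whole line. Then $u=z_{0}$ and
$u(t)=\int_{0}^{t}z_{1}(s)\,ds$, so that all the claims are contained
in Lemma~\ref{lem:conv}. For the last claim of
Theorem~\ref{thm:local}, note that $\gamma=\sigma$ when
$\sigma\geq 1$.\qed

\subsection{Proof of Theorem~\ref{thm:limit}}

The operators $K_{j}(s)$ are uniformly bounded. Hence Duhamel's formula
\begin{equation}\label{duhamel}
  u^{(j)}(t)=\int_{0}^{t}K_{j}(s)f(t-s)\,ds,\qquad j\in\{0,1\},
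\end{equation}
gives the solution with null data for every integrable $f$. By
(\ref{kest}), the functions $\lambda^{\kappa}\kl$ and
$\lambda^{\sigma}\kl'$ are bounded in $L^{1}((0,+\infty))$, uniformly
in $\lambda$. Young's inequality then yields, for almost every $\xi$,
\[
  \int_{0}^{T}\left(\lambda^{2\kappa}|\ut|^{2}
  +\lambda^{2\sigma}|\partial_{t}\ut|^{2}\right)dt
  \leq C\int_{0}^{T}|\ft|^{2}\,dt.
\]
It remains to integrate over $M$.\qed

\subsection{Proof of Theorem~\ref{thm:line}}

\emph{Existence, uniqueness and attraction.} By Lemma~\ref{lem:conv},
$u:=z_{0}$ is a solution that satisfies statement~(1). In particular
it is bounded in the energy space. Let $v$ be the difference of two
such solutions. Lemma~\ref{lem:basic}, applied with initial time
$s<t$, gives constants $C_{R},c_{R}>0$ such that
\[
  |P_{R}v(t)|\leq C_{R}e^{-c_{R}(t-s)}\big(|v(s)|+|v'(s)|\big).
\]
Letting $s\to-\infty$ and then $R\to+\infty$, we obtain $v=0$.
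Attraction is Remark~\ref{rmk:decay} with
$(\alpha_{0},\alpha_{1})=(1/2,0)$, a pair that always satisfies
(\ref{gap}).

\medskip\noindent\emph{Statement (2).} The map $f\mapsto(u,u')$ is
bounded and commutes with translations, so it preserves almost
periodicity. Moreover,
\[
  \frac{1}{T}\int_{0}^{T}e^{-i\omega t}u(t)\,dt=
  \int_{0}^{+\infty}K_{0}(s)
  \left[\frac{1}{T}\int_{0}^{T}e^{-i\omega t}f(t-s)\,dt\right]ds.
\]
The bracket is bounded by $\|f\|_{\infty}$. If $\omega\notin\exp(f)$,
it tends to $0$ for each $s$ as $T\to+\infty$. By dominated
convergence, $\omega\notin\exp(u)$.

\medskip\noindent\emph{Statement (3).} Every period of $f$ is a period
of $z_{0}$. The converse follows from the projected equations.

Let $\sigma>1$, so that $1\in I_{1}$. Then
$w(t):=u(t)-u(0)=\int_{0}^{t}u'(s)\,ds$ is continuous and periodic in
$D(A)$. Denote averages over a period by a bar. Averaging the
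projected equations, we get $AP_{R}\overline{u}=P_{R}\overline{f}$ for
all $R$, whence $\overline{u}\in D(A)$. Thus
$u=w+\overline{u}-\overline{w}$ belongs to $C^{0}_{b}(\re,D(A))$.\qed

\section{Counterexamples}\label{sec:counter}

In this section $A$ is unbounded, $X:=C^{0}_{b}([0,+\infty),H)$, and
$u_{f}$ is the solution with force $f\in X$ and null data. We use the
Banach--Steinhaus theorem in the form of \cite[Theorem~5.8]{Ru}: if a
family of bounded linear maps $S_{\iota}:X\to H$ satisfies
$\sup_{\iota}\|S_{\iota}\|=+\infty$, then
$\sup_{\iota}|S_{\iota}f|=+\infty$ for a residual set of $f$.

\subsection{Two lemmas}

\begin{lemma}\label{lem:lower}
Let $a=\delta\lambda^{\sigma}$. For all $\tau>0$, $\omega\geq 0$ and
$j\in\{0,1\}$ we have, with the convention $0^{0}=1$,
\begin{equation}\label{lower}
  \int_{0}^{\tau}|\kl^{(j)}(s)|\,ds\geq
  \frac{\omega^{j}}
  {|\lambda-\omega^{2}|+2a\omega+4(a+\omega)/\tau+2/\tau^{2}}.
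\end{equation}
\end{lemma}

\begin{proof}
Let $\chi(t):=(t/\tau)^{2}$ and $y(t):=\chi(t)e^{i\omega t}$. Then $y$
has null initial data, and $|y^{(j)}(\tau)|\geq\omega^{j}$. The function
\[
  h:=y''+2ay'+\lambda y=
  \left[(\lambda-\omega^{2}+2ia\omega)\chi
  +2(a+i\omega)\chi'+\chi''\right]e^{i\omega t}
\]
is bounded in $[0,\tau]$ by the denominator in (\ref{lower}). The
conclusion follows from
$y^{(j)}(\tau)=\int_{0}^{\tau}\kl^{(j)}(s)h(\tau-s)\,ds$.
\end{proof}

The second lemma turns a loss of mass of the kernel, at either end of
a time interval, into a large solution.

\begin{lemma}\label{lem:bumps}
Let $j\in\{0,1\}$, $\alpha\geq 0$, $\eta>0$ and $0<T\leq+\infty$.
Assume that
\begin{equation}\label{escape}
  \liminf_{\lambda\to+\infty}\ \lambda^{\alpha}
  \int_{(0,T)\setminus F}|\kl^{(j)}(s)|\,ds>\eta
  \qquad\mbox{for every compact }F\subseteq(0,T).
\end{equation}
Then for every $N\geq 1$ there exist $R>0$ and a continuous function
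$g:\re\to P_{R}H$, with compact support in $(0,T)$, such that
$|g|\leq 1$ and
\[
  \left|A^{\alpha}\int_{0}^{T}K_{j}(s)g(s)\,ds\right|\geq\eta\sqrt{N}.
\]
\end{lemma}

\begin{proof}
We choose inductively continuous functions
$\varphi_{n}:\re\to[-1,1]$, with disjoint compact supports in $(0,T)$,
and disjoint bounded open intervals $J_{n}$ that meet the spectrum of
$A$, in such a way that
\[
  \Phi_{n}(\lambda):=\lambda^{\alpha}
  \int_{0}^{T}\kl^{(j)}(s)\varphi_{n}(s)\,ds>\eta
  \qquad\forall\lambda\in J_{n}.
\]
To do so, let $F$ be the union of the previous supports. By
(\ref{escape}), the spectrum contains a point $\lambda_{n}$, to the
right of the closures of the previous intervals, at which the
expression under the lower limit exceeds $\eta$. Approximating the
sign of $k_{\lambda_{n}}^{(j)}$ by continuous functions with compact
support in the open set $(0,T)\setminus F$, we find $\varphi_{n}$ with
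$\Phi_{n}(\lambda_{n})>\eta$. Since $\Phi_{n}$ is continuous, a small
neighborhood of $\lambda_{n}$ serves as $J_{n}$.

Take a unit vector $v_{n}$ in the spectral subspace of $J_{n}$, and
set $g:=\sum_{n=1}^{N}\varphi_{n}v_{n}$. The supports are disjoint, so
$|g|\leq 1$. The vector to be estimated is
$\sum_{n=1}^{N}\Phi_{n}(A)v_{n}$, a sum of $N$ orthogonal vectors of
norm at least $\eta$.
\end{proof}

\subsection{Proof of the statements at the times $t_{n}$}

Let
\[
  L_{j,\alpha}(\tau):=\liminf_{\lambda\to+\infty}\ \lambda^{\alpha}
  \int_{0}^{\tau}|\kl^{(j)}(s)|\,ds.
\]
For every $\tau>0$, inequality (\ref{lower}) gives the following bounds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c||c|}
  \hline
  \mbox{Range} & \omega & \mbox{Conclusion}\\
  \hline\hline
  \sigma=0 & \lambda^{1/2} &
  L_{0,1/2+\ep}(\tau)=L_{1,\ep}(\tau)=+\infty\quad\forall\ep>0\\
  \hline
  \sigma>0 & \lambda^{1/2} &
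  L_{0,\sigma+1/2}(\tau)\geq 1/(2\delta),\quad
  L_{1,\sigma}(\tau)\geq 1/(2\delta)\\
  \hline
  \sigma<1 & 0 & L_{0,1}(\tau)\geq 1\\
  \hline
\end{array}
\]
These bounds do not depend on $\tau$, and every compact subset of
$(0,T)$ misses some interval $(0,\tau)$. Hence each pair $(j,\alpha)$
in the table satisfies (\ref{escape}) for every $T>0$, with a suitable
$\eta$.

Fix such a pair and a finite $T$, and consider the bounded maps
\[
  S_{R}f:=A^{\alpha}P_{R}u_{f}^{(j)}(T).
\]
Take $f(t):=g(T-t)$ in (\ref{duhamel}), with $g$ given by
Lemma~\ref{lem:bumps}. Since $N$ is arbitrary, we see that
$\sup_{R}\|S_{R}\|=+\infty$. Therefore $\sup_{R}|S_{R}f|=+\infty$,
that is $u_{f}^{(j)}(T)\notin D(A^{\alpha})$, for a residual set of $f$.

We intersect these residual sets over $T=t_{n}$, over the relevant
pairs, and over $\ep=1,1/2,1/3,\ldots$ This proves statements (1)
and~(2), and the claim on $u'$ in statement~(3).\qed

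\subsection{Proof of statement (4)}

Let $\sigma>1$. Taking $\omega=0$ and letting $\tau\to+\infty$ in
(\ref{lower}), we get $\lambda\int_{0}^{+\infty}|\kl|\,ds\geq 1$.
Together with (\ref{ksup}), this gives
\[
  \lambda\int_{\tau}^{+\infty}|\kl(s)|\,ds\geq
  1-C\tau\lambda^{1-\sigma}\qquad\forall\tau>0.
\]
Thus (\ref{escape}) holds with $j=0$, $\alpha=1$, $T=+\infty$ and
$\eta=1/2$.

The maps $S_{t}f:=Au_{f}(t)$ are bounded by (\ref{gamma-est}). Given
$g$ as in Lemma~\ref{lem:bumps}, choose $t$ to the right of its
support, and set $f(s):=g(t-s)$. Then $|S_{t}f|\geq\sqrt{N}/2$, so
that $\sup_{t}\|S_{t}\|=+\infty$. Hence $Au_{f}$ is unbounded for a
residual set of $f$. Being continuous, it is unbounded along a
sequence of times that tends to $+\infty$.\qed

\subsection{Proof of the claim on $u$ in statement (3)}

Let $\sigma\geq 1$. For every integer $N\geq 1$, let $X_{N}$ be the
set of those $f\in X$ for which there exists $t\in[1/N,N]$ with
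\[
  u_{f}(t)\in D(A^{\sigma+1/N}),\qquad
  |A^{\sigma+1/N}u_{f}(t)|\leq N.
\]
If $u_{f}(t)\in D(A^{\sigma+\ep})$ for some $t>0$ and $\ep>0$, then
$f\in X_{N}$ for large $N$. So it suffices to prove that each $X_{N}$
is closed and has empty interior.

It is closed because $[1/N,N]$ is compact, the map
$(f,t)\mapsto u_{f}(t)$ is continuous with values in $H$, and closed
balls of $D(A^{\sigma+1/N})$ are closed in $H$.

When $\lambda$ is large, $x_{1}$ and $x_{2}$ are real, and thus
$\kl\geq 0$ by (\ref{kernel}). Inequality (\ref{lower}) with
$\omega=0$ then gives
\[
  \lambda^{\sigma}\int_{0}^{t}\kl(s)\,ds\geq
  c_{N}:=\frac{1}{1+4\delta N+2N^{2}}\qquad\forall t\geq 1/N.
\]
Let $f\in X$ and $\eta>0$. For large $R$, set $Q_{R}:=I-P_{R}$, choose
a unit vector $v\in Q_{R}H$, and let $w$ be the solution with force
$f+\eta v$ and null data. Applying (\ref{gamma-est}) to $Q_{R}f$, we
find that
\[
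  |A^{\sigma}Q_{R}w(t)|\geq\eta c_{N}-C\int_{0}^{N}|Q_{R}f(s)|\,ds
  \qquad\forall t\in[1/N,N].
\]
The integral tends to $0$ as $R\to+\infty$, by dominated convergence.
Hence, for large $R$ and all $t\in[1/N,N]$,
\[
  |A^{\sigma+1/N}w(t)|\geq R^{1/N}|A^{\sigma}Q_{R}w(t)|
  \geq R^{1/N}\eta c_{N}/2>N,
\]
where the left-hand side is read as $+\infty$ outside the domain. Thus
$f+\eta v\notin X_{N}$. Since $\eta$ is arbitrary, $X_{N}$ has empty
interior.

The residual sets found in this section are countably many, and their
intersection has all the properties in
Theorem~\ref{thm:counter}.\qed

\begin{thebibliography}{99}

\bibitem{Ba} \textsc{J.-B.~Baillon}; Caract\`ere born\'e de certains
g\'en\'erateurs de semi-groupes lin\'eaires dans les espaces de
Banach. \emph{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A-B} \textbf{290}
(1980), A757--A760.

\bibitem{CR} \textsc{G.~Chen, D.~L.~Russell}; A mathematical model for
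linear elastic systems with structural damping. \emph{Quart.\ Appl.\
Math.} \textbf{39} (1981/82), 433--454.

\bibitem{CT1} \textsc{S.~P.~Chen, R.~Triggiani}; Proof of extensions
of two conjectures on structural damping for elastic systems.
\emph{Pacific J.\ Math.} \textbf{136} (1989), 15--55.

\bibitem{CT3} \textsc{S.~P.~Chen, R.~Triggiani}; Gevrey class
semigroups arising from elastic systems with gentle dissipation: the
case $0<\alpha<1/2$. \emph{Proc.\ Amer.\ Math.\ Soc.} \textbf{110}
(1990), 401--415.

\bibitem{CI} \textsc{W.~Chen, R.~Ikehata}; Decay properties and
asymptotic behaviors for a wave equation with general strong damping.
\texttt{arXiv:2112.02795}.

\bibitem{DP} \textsc{F.~Dell'Oro, V.~Pata}; Second order linear
evolution equations with general dissipation.
\texttt{arXiv:1811.07667}.

\bibitem{EG} \textsc{B.~Eberhardt, G.~Greiner}; Baillon's theorem on
maximal regularity. \emph{Acta Appl.\ Math.} \textbf{27} (1992),
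47--54.

\bibitem{GGGH} \textsc{M.~Ghisi, C.~Giraudo, M.~Gobbino, A.~Haraux};
Sharp ultimate velocity bounds for the general solution of some linear
second order evolution equation with damping and bounded forcing.
\texttt{arXiv:2003.11579}.

\bibitem{GG} \textsc{M.~Ghisi, M.~Gobbino}; Linear hyperbolic
equations with time-dependent propagation speed and strong damping.
\texttt{arXiv:1408.3499}.

\bibitem{GGres} \textsc{M.~Ghisi, M.~Gobbino}; Residual pathologies.
\texttt{arXiv:1908.09496}.

\bibitem{GGH} \textsc{M.~Ghisi, M.~Gobbino, A.~Haraux}; Local and
global smoothing effects for some linear hyperbolic equations with a
strong dissipation. \emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{368}
(2016), 2039--2079. \texttt{arXiv:1402.6595}.

\bibitem{HO} \textsc{A.~Haraux, M.~\^{O}tani}; Analyticity and
regularity for a class of second order evolution equations.
\emph{Evol.\ Equ.\ Control Theory} \textbf{2} (2013), 101--117.

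\bibitem{II} \textsc{R.~Ikehata, S.~Iyota}; Asymptotic profile of
solutions for some wave equations with very strong structural damping.
\texttt{arXiv:1706.07174}.

\bibitem{LZ} \textsc{B.~M.~Levitan, V.~V.~Zhikov}; \emph{Almost
periodic functions and differential equations}. Cambridge University
Press, 1982.

\bibitem{RS} \textsc{M.~Reed, B.~Simon}; \emph{Methods of Modern
Mathematical Physics, I: Functional Analysis}. Second edition.
Academic Press, 1980.

\bibitem{Ru} \textsc{W.~Rudin}; \emph{Real and Complex Analysis}.
Third edition. McGraw-Hill, 1987.

\end{thebibliography}
\end{document}
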